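\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sA}{\mathscr A}
\newcommand{\Y}{\mathscr Y}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbf T}
\newcommand{\BB}{\mathbb B}
\newcommand{\In}{\mathbf 1_E}
\newcommand{\Ps}{\mathfrak P_s^{\sA}}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp isoperimetric inequality for Kolmogorov's operator]{The sharp isoperimetric inequality for Kolmogorov's operator and the local limit of nonlocal perimeters}
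\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for Kolmogorov's operator in $\R^{2n}$, for the local perimeter given by the endpoint $p=1$ of the kinetic Sobolev norm. We compute the best constant, and we show that the isoperimetric sets are products of a ball of velocities and a ball of positions. For Kolmogorov-Fokker-Planck operators of any step we prove a Bourgain-Brezis-Mironescu-D\'avila formula for the nonlocal perimeters of Garofalo and Tralli. For homogeneous operators we also prove the strong Sobolev embedding at $p=1$, in both stationary and evolutive form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Three facts lie at the core of De Giorgi's theory of perimeters. The first is the solution of the isoperimetric problem \cite{DG}: a set $E\subset\RN$ of finite measure satisfies
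\[
P(E)\ge N\omega_N^{1/N}|E|^{\frac{N-1}N},
\]
and balls are the only extremals. The second is the embedding $BV\hookrightarrow L^{N/(N-1)}$. The third, due to Bourgain, Brezis and Mironescu \cite{BBM} and to D\'avila \cite{Dav}, is that $P(E)$ can be recovered from the fractional perimeters of \cite{CRS} in the limit $s\nearrow1/2$.

In this paper we prove counterparts of these facts for the Kolmogorov-Fokker-Planck operators
\begin{equation}\label{A}
\sA u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle,\qquad X\in\RN,\quad N\ge2.
\end{equation}
Here $Q=Q^\star\ge0$ and $B$ are constant real matrices. We always assume H\"ormander's condition \cite{Ho},
\begin{equation}\label{K}
K(t)=\frac1t\int_0^te^{rB}Qe^{rB^\star}dr>0,\qquad t>0.
\end{equation}
After a linear change of variables we have $X=(v,x)\in\R^m\times\R^{N-m}$ and
\[
\sA=\Delta_v+\Y,\qquad \Y=\langle BX,\nabla\rangle,
\]
and we work in these coordinates. The model case is Kolmogorov's operator
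\[
\sA_0=\Delta_v+\langle v,\nabla_x\rangle,\qquad (v,x)\in\Rn\times\Rn,
\]
which is homogeneous under the dilations $(v,x)\to(\la v,\la^3x)$. Its homogeneous dimension is $4n$.

The isoperimetric theory of \eqref{A} was started by Garofalo and Tralli in \cite{GT}. Since $\sA$ does not come from an energy, they worked with its fractional powers. For $0<s<1/2$ and $\tr B\ge0$ they defined
\begin{equation}\label{Ps}
\Ps(E)=\inf\Big\{\liminf_{k\to\infty}\|(-\sA)^sf_k\|_1\ \Big|\ f_k\in\mathscr S,\ f_k\to\In\text{ in }L^1\Big\},
\end{equation}
and they proved nonlocal isoperimetric inequalities. For $\sA_0$ these read $\mathfrak P_s^{\sA_0}(E)\ge c|E|^{1-2s/(4n)}$. The exponent is optimal, but neither the best constant nor the extremal sets are known. The local endpoint is not covered, and the behaviour of $\Ps$ as $s\nearrow1/2$ is left open in \cite{GT}, where only an upper bound is obtained.

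To reach the local endpoint we start from the way regularity is measured in kinetic theory. There one asks that $\nabla_vf\in L^p$ and that $\Y f=\dv G$ with $G\in L^p$, see e.g. \cite{AAMN,DMNZ,AN}. We take $p=1$ and, as in De Giorgi's definition, we argue by duality. For $f\in L^1(\R^{2n})$ let
\begin{align}
\|D_vf\|&=\sup\Big\{\int f\dv\Psi\ \Big|\ \Psi\in C_0^\infty,\ |\Psi|\le1\Big\},\notag\\
\T(f)&=\sup\Big\{\int f\,\langle v,\nabla_x\phi\rangle\ \Big|\ \phi\in C_0^\infty,\ |\nabla_v\phi|\le1,\ \phi(0,x)\equiv0\Big\}.\label{T}
\end{align}
We define the \emph{Kolmogorov perimeter} of a set of finite measure as
\[
\mathfrak P(E)=\|D_v\In\|+\T(\In).
\]
It is lower semicontinuous in $L^1$ and homogeneous of degree $4n-1$. If $\langle v,\nabla_xf\rangle=\dv G+g$ for some measures $G$ and $g$, then
\begin{equation}\label{TG}
\T(f)\le\|G\|+\||v|g\|,
\end{equation}
where $\|\cdot\|$ denotes total mass. In particular, $\mathfrak P(E)<\infty$ for every bounded Caccioppoli set. If we think of $f$ as the density of a collisionless gas, then $\T(f)$ is the least total force that keeps the gas stationary, when particles at rest can be added or removed at no cost.

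Our first result solves the isoperimetric problem for $\mathfrak P$. We denote by $\BB_\rho(x_0)$ the Euclidean balls of $\Rn$, and we let $\BB_R=\BB_R(0)$ and $\omega_n=|\BB_1|$.

\begin{theorem}[Sharp isoperimetric inequality]\label{T:iso}
Let $n\ge1$. For every measurable set $E\subset\R^{2n}$ with $0<|E|<\infty$ one has
\[
\mathfrak P(E)\ \ge\ \frac{4n\,\omega_n^{\frac1{2n}}}{\big(27(n+2)\big)^{1/4}}\ |E|^{\frac{4n-1}{4n}}.
\]
Equality holds if and only if, up to a null set,
\[
E=\BB_R\times\BB_\rho(x_0),\qquad\rho=\frac{3R^3}{n+2},
\]
for some $R>0$ and $x_0\in\Rn$.
\end{theorem}

The optimal configuration is thus a gas in a spherical vessel with a reflecting wall. Theorem \ref{T:iso} follows from a functional inequality which does not depend on how the two terms in $\mathfrak P$ are weighted.

\begin{theorem}[Sharp Sobolev inequality]\label{T:sob}
Let $f\in L^1(\R^{2n})$ be nonnegative, with $\|D_vf\|$ and $\T(f)$ finite. Then
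\begin{equation}\label{sob}
\|f\|_{\frac{4n}{4n-1}}^4\ \le\ \frac{n+2}{n^4\,\omega_n^{2/n}}\ \|D_vf\|^3\ \T(f).
\end{equation}
Equality holds if and only if $f=c\,\mathbf 1_{\BB_R\times\BB_\rho(x_0)}$ for some $c\ge0$, $R,\rho>0$ and $x_0\in\Rn$.
\end{theorem}

If the normalisation $\phi(0,x)\equiv0$ is dropped from \eqref{T}, the functional $\T$ increases and becomes $\inf\{\|G\|\mid\Y f=\dv G\}$. The proof shows that it does not change on products of balls as above. Both theorems therefore remain true, with the same constants and extremals. As far as we know, these are the first isoperimetric and Sobolev inequalities for a degenerate operator \eqref{A} in which the best constant and the extremals are identified.

We now return to the general class.

\begin{definition}\label{D:BV}
A function $f\in L^1(\RN)$ belongs to $BV^{\sA}$ if its distributional gradient $D_vf$ is a finite measure, and there exist finite measures $G$ (with values in $\R^m$) and $g$ such that
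\begin{equation}\label{eq}
\Y f=\dv G+g.
\end{equation}
\end{definition}

This space contains all compactly supported $BV$ functions. It also contains indicator functions of sets with infinite perimeter, see Remark \ref{R:ex}. Let $P_t$ be the semigroup generated by $\sA$, and let
\[
\mathscr H_f(t)=\int_{\RN}P_t\big(|f-f(X)|\big)(X)\,dX.
\]
The next result answers the question left open in \cite{GT}. It assumes no homogeneity and no bound on the step.

\begin{theorem}[The local limit]\label{T:lim}
For every operator \eqref{A} and every $f\in BV^{\sA}$ one has
\begin{equation}\label{heat}
\lim_{t\to0^+}\frac{\mathscr H_f(t)}{\sqrt t}=\frac2{\sqrt\pi}\,\|D_vf\|.
\end{equation}
If $\tr B\ge0$ and $\In\in BV^{\sA}$, then
\begin{equation}\label{davila}
\lim_{s\nearrow1/2}\ (1/2-s)\,\Ps(E)=\frac1\pi\,\|D_v\In\|.
\end{equation}
\end{theorem}

The drift disappears in the limit, although the term $\dv G$ in \eqref{eq} has the same scaling as the diffusion. On the other hand, both formulas can fail if one only assumes that $D_vf$ is a finite measure, see Remark \ref{R:ex}. Note also that the right-hand side of \eqref{davila} does not control the volume: for $E=\BB_R\times\BB_\rho$ it equals $n|E|/(\pi R)$. This is why a local perimeter needs the second term $\T$.

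Our last result concerns functions of arbitrary sign. Following \cite{LP}, we call $\sA$ \emph{homogeneous} if $X=(X^{(0)},\dots,X^{(r)})$, with $X^{(0)}=v$ and $X^{(k)}\in\R^{m_k}$, and
\[
BX=(0,B_1X^{(0)},\dots,B_rX^{(r-1)})
\]
with surjective matrices $B_k$. The dilation $\delta_\la$ multiplies $X^{(k)}$ by $\la^{2k+1}$, and the homogeneous dimension is $D=\sum_k(2k+1)m_k$.

\begin{theorem}[Strong endpoint embedding]\label{T:emb}
Let $\sA$ be homogeneous, and consider one of the following situations:
\begin{itemize}
\item[(i)] $f\in L^1(\RN)$, $\Y f=\dv G+g$, and $\D=D$;
\item[(ii)] $f\in L^1(\R^{N+1})$, $(\p_t+\Y)f=\dv G+g$, and $\D=D+2$.
\end{itemize}
If $D_vf$, $G$ and $g$ are finite measures, then, with $C$ depending only on $\sA$,
\[
\|f\|_{\frac{\D}{\D-1}}\le C\Big(\|D_vf\|+\|G\|+\sqrt{\|f\|_1\|g\|}\Big).
\]
\end{theorem}

In particular, if $(\p_t+\langle v,\nabla_x\rangle)f=\dv G$ in $\R^{2n+1}$, then
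\[
\|f\|_{\frac{4n+2}{4n+1}}\le C\big(\|\nabla_vf\|_1+\|G\|_1\big).
\]
This is the endpoint $p=1$ of the kinetic Sobolev inequality, which is known for $p>1$, see \cite{DMNZ,AN,DNZ}. At $p=1$ fractional integration only gives a weak-type bound. The classical truncation argument is not available, since the form of the equation is not preserved when $f$ is truncated.

A few words on the proofs and on their sources are in order. For Theorem \ref{T:sob} we observe that $\T(f)$ controls the divergence of the pressure tensor of $f$. To this tensor we apply Serre's compensated integrability inequality \cite{Se}, in a form which we reprove by mass transportation, as in \cite{Se} and \cite{CNV}. We combine it with the Euclidean isoperimetric inequality and a moment inequality in the velocity variable. All three happen to be saturated by the same sets.

For Theorem \ref{T:lim} we freeze the polar decomposition of the measure $(D_vf,G)$, an idea familiar from Ambrosio's work on $BV$ vector fields \cite{Am}. Up to a small error, $f$ then solves locally an equation $c\Delta_vf+\Y f=0$, where $c\ne0$ may have either sign. To this equation we apply an estimate in the spirit of Ledoux \cite{Led}.

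Theorem \ref{T:emb} is an inequality of Bourgain-Brezis type \cite{BB,VS}. The idea of subtracting from the kernel a field which annihilates the data comes from \cite{BVS}, and the summation over scales is inspired by \cite{St1}.

The paper is organised as follows. Section \ref{S:prelim} contains some facts about the semigroup. In Section \ref{S:pressure} we study the pressure tensor, and in Section \ref{S:main} we prove Theorems \ref{T:iso} and \ref{T:sob}. Section \ref{S:drift} contains the key estimate for Theorem \ref{T:lim}, which is proved in Section \ref{S:lim}. Section \ref{S:emb} is devoted to Theorem \ref{T:emb}.

We close with some related work. For $\sA=\Delta$, formula \eqref{heat} is in \cite{MPPP}. For sub-Laplacians, which have no drift, see \cite{GT2}. The opposite limit $s\to0$ for the class \eqref{A} was found in \cite{BGT}. Pascucci and Pesce \cite{PP} proved Sobolev embeddings, including $p=1$, for a different space, in which $f$ is required to have a finite Slobodeckij seminorm of order $1/2$ along the drift. Limiting $L^1$ inequalities on stratified groups are in \cite{VSY}, and anisotropic Euclidean ones are in \cite{St2}. We do not determine the best constant for sign-changing functions or for operators of higher step, and we do not treat the nonlocal minimal surfaces proposed in \cite{GT}.

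\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
For a measure $\nu$ we denote by $|\nu|$ its variation and by $\|\nu\|$ the total mass of $|\nu|$. We identify $\R^m$ with $\R^m\times\{0\}\subset\RN$. The derivative in the direction $e$ is $\p_e$, and $\p_i=\p_{v_i}$. We note that $[\p_e,\Y]=\p_{Be}$. Condition \eqref{K} says that the spaces $B^k\R^m$, $k\ge0$, span $\RN$. For $f\in L^1(\RN)$ we let
\[
\sigma_f(t)=\|f\circ e^{tB}-f\|_1,\qquad\tau_f(Z)=\|f(\cdot+Z)-f\|_1.
\]
Unless otherwise stated, constants denoted by $C$ depend only on $\sA$.

\subsection{The semigroup}
For $c>0$ let $P^c_t$ be the semigroup generated by $c\Delta_v+\Y$, so that $P_t=P_t^1$. Its kernel is $\gamma(W-e^{tB}X)$, where $\gamma$ is the centred Gaussian density with covariance $2ctK(t)$, see \cite{Ho}. Since the kernel is a Schwartz function of $W$, $P_t^c$ acts on finite measures and on their derivatives.

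\begin{lemma}\label{L:interp}
There exists $T_0\in(0,1]$ such that the following holds for $0<T\le T_0$.
\begin{itemize}
\item[(a)] There are functions $\ell_0,\dots,\ell_{N-1}$ on $[0,1]$, depending on $T$, such that $\ell_i(0)=\delta_{i0}$, $|\ell_i'|\le C$, and $e^{\theta TB}=\sum_i\ell_i(\theta)e^{iTB}$ for $0\le\theta\le1$.
\item[(b)] $|K(T)^{-1/2}e^{\theta TB}e|\le C|e|$ for $e\in\R^m$ and $0\le\theta\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_T$ be the characteristic polynomial of $TB$, and let $\mathscr E_T$ be the space of solutions of $p_T(d/d\theta)y=0$. It contains the entries of $e^{\theta TB}$. As $T\to0$ we have $p_T(z)\to z^N$. Hence the basis of $\mathscr E_T$ with $y_k^{(l)}(0)=\delta_{kl}$ converges in $C^1([0,N])$ to $\{\theta^k/k!\}_{k<N}$. For small $T$, interpolation in $\mathscr E_T$ at the nodes $0,\dots,N-1$ is therefore uniquely solvable, and its Lagrange basis is bounded in $C^1$. This gives (a).

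For the same reason $\max_{[0,1]}y^2\le C\int_0^1y^2$ on $\mathscr E_T$. Taking $y(\theta)=\langle e^{\theta TB}e,\xi\rangle$ we find
\[
\langle e^{\theta TB}e,\xi\rangle^2\le C|e|^2\langle K(T)\xi,\xi\rangle\qquad\text{for all }\xi\in\RN,
\]
which is (b).
\end{proof}

\begin{lemma}\label{L:kernel}
Let $c>0$ and $0<t\le T_0$, and let $F,g$ be finite measures. Then, with $C$ independent of $c$,
\begin{align*}
\|P_t^cg\|_1+ct\,\|\Delta_vP_t^cg\|_1&\le C\|g\|,\\
\|P_t^c\dv F\|_1+ct\,\|\Delta_vP_t^c\dv F\|_1&\le C(ct)^{-1/2}\|F\|.
\end{align*}
\end{lemma}

\begin{proof}
If $\gamma$ has covariance $\Sigma$, then $\|\p_{\xi_1}\cdots\p_{\xi_k}\gamma\|_1\le C_k\prod_i|\Sigma^{-1/2}\xi_i|$. Differentiating $\gamma(W-e^{tB}X)$ along $e\in\R^m$, in $W$ or in $X$, amounts to differentiating $\gamma$ along $e$ or along $-e^{tB}e$. By Lemma \ref{L:interp}(b), each such derivative costs a factor $C(ct)^{-1/2}$. The estimates follow by integrating in $X$, which only produces the bounded Jacobian $e^{-t\tr B}$.
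\end{proof}

\section{The pressure tensor}\label{S:pressure}

In this section and the next one $\sA=\sA_0$ and $q=\frac{4n}{4n-1}$. We fix $f\ge0$ as in Theorem \ref{T:sob}. By the theorems of Hahn-Banach and Riesz there is an $\Rn$-valued measure $G$, with $\|G\|=\T(f)$, such that
\begin{equation}\label{HB}
\int f\,\langle v,\nabla_x\phi\rangle=\int\langle\nabla_v\phi,dG\rangle
\end{equation}
for all $\phi\in C_0^\infty$ which vanish on $\{v=0\}$. The \emph{pressure tensor} of $f$ is the nonnegative symmetric matrix
\[
\Pi(x)=\int_{\Rn}v\otimes v\,f(v,x)\,dv.
\]
Its finiteness is part of the next statement.

\begin{lemma}\label{L:virial}
We have $\Pi\in L^1_{\rm loc}(\Rn)$, and
\begin{equation}\label{mom}
\int_{\Rn}\tr(\Pi\nabla\xi)\,dx=\int\langle\xi(x),dG\rangle,\qquad\xi\in C_0^\infty(\Rn,\Rn).
\end{equation}
If $\psi$ is convex on $\Rn$ with $|\nabla\psi|\le1$, and $\nabla^2\psi$ is the absolutely continuous part of its Hessian, then
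\begin{equation}\label{vir}
\int_{\Rn}\tr(\Pi\nabla^2\psi)\,dx\le\T(f).
\end{equation}
If moreover $\psi\in C^1$, the right-hand side can be replaced by $\int|\nabla\psi(x)|\,d|G|$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\Rn)$ be radially non-increasing and equal to $1$ near the origin. Let $\xi$ be a smooth vector field with $\xi$ and $\nabla\xi$ bounded. We use \eqref{HB} with
\[
\phi=\chi(v/R)\chi(x/L)\langle v,\xi(x)\rangle.
\]
The term in which $\chi(x/L)$ is differentiated is $O(R^2/L)$. Letting $L\to\infty$ we thus find
\[
\int f\chi(v/R)\langle\nabla\xi\,v,v\rangle=\int\big\langle\chi(v/R)\xi+\langle v/R,\xi\rangle\nabla\chi(v/R),dG\big\rangle.
\]
As $R\to\infty$ the right-hand side tends to $\int\langle\xi,dG\rangle$, by dominated convergence. If $\xi=\nabla\psi$ with $\psi$ convex, monotone convergence applies to the left-hand side, and we obtain
\begin{equation}\label{vir2}
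\int\tr(\Pi\nabla^2\psi)\,dx=\int\langle\nabla\psi,dG\rangle.
\end{equation}
The choice $\psi=\sqrt{1+|x|^2}$ shows that $\Pi\in L^1_{\rm loc}$. Then \eqref{mom} follows by dominated convergence.

For a general convex $\psi$ with $|\nabla\psi|\le1$ we apply \eqref{vir2} to its mollifications. Their Hessians are nonnegative and converge a.e. to $\nabla^2\psi$. Their gradients are bounded by $1$, and they converge everywhere if $\psi\in C^1$. Fatou's lemma gives the last two assertions.
\end{proof}

The next lemma is a dual form of Serre's inequality \cite{Se}.

\begin{lemma}\label{L:serre}
For every nonnegative $k\in L^1(\Rn)$ one has
\begin{equation}\label{serre}
\int_{\Rn}(k\det\Pi)^{1/n}dx\le\frac{\T(f)}n\Big(\frac{\|k\|_1}{\omega_n}\Big)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $k\not\equiv0$ is bounded and compactly supported. By Brenier's theorem \cite{Br} there is a convex function $\psi$ on $\Rn$, with $|\nabla\psi|\le1$, whose gradient pushes $k/\|k\|_1$ forward to $\mathbf 1_{\BB_1}/\omega_n$. By \cite{Mc}, we have $\det\nabla^2\psi=\omega_nk/\|k\|_1$ a.e. on $\{k>0\}$. Since
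\[
\tr(\Pi\nabla^2\psi)\ge n(\det\Pi\,\det\nabla^2\psi)^{1/n},
\]
the conclusion follows from \eqref{vir}.
\end{proof}

We also need an inequality in the velocity variable alone. For $\vf\ge0$ on $\Rn$ we write $\Pi_\vf=\int v\otimes v\,\vf\,dv$, and we let
\[
\kappa^4=\frac{n+2}{n^3\omega_n^{1/n}}.
\]

\begin{lemma}\label{L:fibre}
If $\vf\in BV(\Rn)$ is nonnegative and has finite second moment, then
\[
\|\vf\|_q\le\kappa\,\|D\vf\|^{3/4}(\det\Pi_\vf)^{\frac1{4n}}.
\]
If $\vf\not\equiv0$ and equality holds, then $\vf=c\mathbf 1_{\BB_R}$ for some $c,R>0$.
\end{lemma}

\begin{proof}
Consider first $\vf=\mathbf 1_A$ with $|A|>0$, and write $\Pi_A$ for $\Pi_\vf$. After a linear map of determinant one, $\Pi_A$ is a multiple of the identity, and then $n(\det\Pi_A)^{1/n}=\int_A|v|^2$. Among sets of given measure this integral is minimised only by the ball centred at the origin. Therefore
\[
(\det\Pi_A)^{1/n}\ge\frac{\omega_n^{-2/n}}{n+2}|A|^{1+2/n},
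\]
with equality only for centred ellipsoids. We multiply this by the cube of the isoperimetric inequality $P(A)\ge n\omega_n^{1/n}|A|^{1-1/n}$. Since $4/q=4-1/n$, we obtain the lemma for $\mathbf 1_A$, with equality only for centred balls.

In general, let $A_y=\{\vf>y\}$. The inequalities of Minkowski and H\"older give
\[
\|\vf\|_q\le\int_0^\infty|A_y|^{1/q}dy\le\kappa\Big(\int_0^\infty P(A_y)\,dy\Big)^{3/4}\Big(\int_0^\infty(\det\Pi_{A_y})^{1/n}dy\Big)^{1/4}.
\]
The first integral on the right equals $\|D\vf\|$. The second is at most $(\det\Pi_\vf)^{1/n}$, because $\det^{1/n}$ is concave and homogeneous of degree one on nonnegative matrices. In case of equality, almost every $A_y$ of positive measure is a centred ball. Equality in Minkowski's inequality forces these balls to coincide.
\end{proof}

\section{Proof of Theorems \ref{T:iso} and \ref{T:sob}}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:sob}]
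We may assume $f\not\equiv0$.

\smallskip
\noindent\emph{Step I: the inequality.} Let
\[
h(x)=\int_{\Rn}f(v,x)^qdv,\qquad a(x)=\|Df(\cdot,x)\|.
\]
Mollifying in $v$, and using lower semicontinuity and Fatou's lemma, we see that $\int a\le\|D_vf\|$. Let $k\in L^1$ satisfy $0\le k\le h$. Since $1/q=1-\frac1{4n}$, Lemma \ref{L:fibre} gives, for a.e. $x$,
\[
k=k^{1/q}k^{\frac1{4n}}\le\kappa\,a^{3/4}\,b^{1/4},\qquad b=(k\det\Pi)^{1/n}.
\]
By H\"older's inequality and Lemma \ref{L:serre},
\begin{equation}\label{chain}
\|k\|_1\le\kappa\int a^{3/4}b^{1/4}\le\kappa\Big(\int a\Big)^{\frac34}\Big(\int b\Big)^{\frac14}\le\kappa\|D_vf\|^{\frac34}\Big(\frac{\T(f)}n\Big)^{\frac14}\Big(\frac{\|k\|_1}{\omega_n}\Big)^{\frac1{4n}}.
\end{equation}
Hence
\[
\|k\|_1^{4/q}\le\frac{\kappa^4}{n\,\omega_n^{1/n}}\,\|D_vf\|^3\,\T(f).
\]
Letting $k$ increase to $h$ we obtain \eqref{sob}.

\smallskip
\noindent\emph{Step II: products of balls are extremal.} Let $E=\BB_R\times\BB_\rho(x_0)$, and denote by $\nu$ and $dS$ the outer normal and the surface measure of $\p\BB_\rho(x_0)$. Then
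\[
\langle v,\nabla_x\In\rangle=-\langle v,\nu\rangle\mathbf 1_{\BB_R}(v)\,dv\,dS=\dv\Big(\tfrac12(R^2-|v|^2)_+\,\nu\,dv\,dS\Big).
\]
Since $\int\frac12(R^2-|v|^2)_+dv=\omega_nR^{n+2}/(n+2)$, from \eqref{TG} we find
\begin{equation}\label{balls}
\|D_v\In\|=\frac nR|E|,\qquad\T(\In)\le\frac{nR^2}{(n+2)\rho}|E|.
\end{equation}
As $R\rho=(|E|/\omega_n^2)^{1/n}$, the right-hand side of \eqref{sob} is at most $|E|^{4-1/n}$, which is the left-hand side. Equality therefore holds in both \eqref{sob} and \eqref{balls}.

\smallskip
\noindent\emph{Step III: there are no other extremals.} Suppose that equality holds in \eqref{sob}. Then $H=\|h\|_1\in(0,\infty)$, and all the inequalities in \eqref{chain} are equalities for $k=h$.

The first one and Lemma \ref{L:fibre} give $f(\cdot,x)=c(x)\mathbf 1_{\BB_{R(x)}}$ for a.e. $x$ with $h(x)>0$. Thus $\Pi=\varpi I_n$, where
\[
\varpi=\frac{\omega_n}{n+2}\,cR^{n+2}\ \text{ on }\{h>0\},\qquad\varpi=0\ \text{ elsewhere}.
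\]
Equality in H\"older's inequality shows that $a$ and $b=\varpi h^{1/n}$ are constant multiples of each other, and hence of $h=\kappa a^{3/4}b^{1/4}$. The last equality reads
\begin{equation}\label{eqserre}
\int\varpi h^{1/n}dx=\frac{\T(f)}n\Big(\frac H{\omega_n}\Big)^{1/n}.
\end{equation}

Suppose first that $n\ge2$. Then $\varpi=\varpi_0h^{1-1/n}$ for a constant $\varpi_0>0$, and \eqref{eqserre} becomes
\[
n\omega_n^{1/n}\|\varpi\|_{n/(n-1)}=\T(f).
\]
By \eqref{mom} we have $\|D\varpi\|\le\T(f)$. Thus $\varpi$ is an extremal in the Euclidean Sobolev inequality $n\omega_n^{1/n}\|\varpi\|_{n/(n-1)}\le\|D\varpi\|$. It is therefore a multiple of the indicator function of a ball $\BB_\rho(x_0)$, see e.g. \cite{CNV}. On this ball both $cR^{n+2}$ and $nh/a=c^{q-1}R$ are constant. Since $(q-1)(n+2)=\frac{n+2}{4n-1}\ne1$, the functions $c$ and $R$ are constant.

If $n=1$, let $\psi$ be a convex $C^1$ function with
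\[
\psi'(x)=-1+\frac2H\int_{-\infty}^xh.
\]
By \eqref{eqserre} and Lemma \ref{L:virial},
\[
\T(f)=\int\varpi\psi''dx\le\int|\psi'|\,d|G|\le\|G\|=\T(f).
\]
Hence $|G|(\R\times I)=0$, where $I$ is the open interval $\{|\psi'|<1\}$. By \eqref{HB} we have $\p_xf=0$ in $\{v\ne0\}\times I$, so $c$ and $R$ are constant on $I$. Moreover $h=0$ a.e. outside $I$, and $I$ is bounded because $f\in L^1$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
We may assume $\mathfrak P(E)<\infty$. By the inequality between arithmetic and geometric means,
\[
\mathfrak P(E)\ge\frac4{27^{1/4}}\big(\|D_v\In\|^3\,\T(\In)\big)^{1/4},
\]
with equality if and only if $\|D_v\In\|=3\T(\In)$. We now apply Theorem \ref{T:sob} to $\In$. This gives the inequality, and shows that extremals are products of balls. Since equality holds in \eqref{balls}, the condition $\|D_v\In\|=3\T(\In)$ means $\rho=3R^3/(n+2)$.
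\end{proof}

\section{A key estimate along the drift}\label{S:drift}

We now consider an arbitrary operator \eqref{A}. The goal of this section is to show that the variation of a function in $BV^{\sA}$ along the drift is smaller than scaling suggests.

\begin{theorem}\label{T:drift}
If $f\in BV^{\sA}$, then $\sigma_f(t)=o(\sqrt t)$ as $t\to0^+$.
\end{theorem}

We first prove an estimate of Ledoux type in which the diffusion coefficient is a free parameter.

\begin{proposition}\label{P:ledoux}
Let $c\ne0$. Suppose that $u\in L^1$ and $(c\Delta_v+\Y)u=\dv F+g$, where $F$ and $g$ are finite measures. Then, with $C$ independent of $c$,
\[
\limsup_{t\to0^+}\frac{\sigma_u(t)}{\sqrt t}\le\frac C{\sqrt{|c|}}\,\|F\|.
\]
\end{proposition}

\begin{proof}
The matrix $-B$ also satisfies \eqref{K}, and $\sigma_u(t)=e^{-t\tr B}\sigma_u(-t)$. We may thus assume $c>0$. The function $u_t=P_t^cu$ is smooth, and
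\begin{equation}\label{ut}
\p_tu_t=(c\Delta_v+\Y)u_t=P_t^c(\dv F+g).
\end{equation}
By Lemma \ref{L:kernel}, for $t\le T_0$ we have $\|\p_tu_t\|_1\le C(ct)^{-1/2}\|F\|+C\|g\|$. Therefore
\[
\|u_t-u\|_1\le C\sqrt{t/c}\,\|F\|+Ct\|g\|.
\]
The same lemma gives
\begin{align*}
\|c\Delta_vu_t\|_1&\le\|c\Delta_vu_{T_0}\|_1+\int_t^{T_0}\|c\Delta_vP_r^c(\dv F+g)\|_1\,dr\\
&\le C\|u\|_1+C(ct)^{-1/2}\|F\|+C|\log t|\,\|g\|.
\end{align*}
By \eqref{ut} we infer that $\|\Y u_t\|_1\le C(ct)^{-1/2}\|F\|+O(|\log t|)$. To conclude it suffices to note that
\[
\sigma_u(t)\le C\|u_t-u\|_1+Ct\|\Y u_t\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:drift}]
Let $G$ and $g$ be as in \eqref{eq}, and let $\la=|D_vf|+|G|$. We write $D_vf=a\la$ and $G=b\la$, with $|a|+|b|=1$.

Let $\mathscr M$ be the set of the $m\times m$ matrices $M=cI+A$ with $c\ne0$ and $A^\star=-A$. For such a matrix we have $\dv(M\nabla_v)=c\Delta_v$. We claim that for all vectors $a,b\in\R^m$,
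\begin{equation}\label{inf}
\inf_{M\in\mathscr M}\ |c|^{-1/2}|b+Ma|=0.
\end{equation}
If $a=0$, let $c\to\infty$. If $a\ne0$, choose $A$ so that $Aa$ cancels the component of $b$ orthogonal to $a$. Then take $c=-\langle a,b\rangle/|a|^2$ if this number is not zero, and let $c\to0$ otherwise. This proves \eqref{inf}.

Fix $\ve>0$ and a dense sequence $M_k=c_kI+A_k$, $k\ge1$, in $\mathscr M$. By \eqref{inf} there is a Borel partition $\{S_k\}$ of $\RN$ such that
\[
|c_k|^{-1/2}|b+M_ka|\le\ve\quad\text{on }S_k.
\]
Choose $J$ with $\la(\bigcup_{k>J}S_k)\le\ve$, and let $L\ge1$ be a bound for $|c_k|^{-1/2}(1+|M_k|)$, $k\le J$. By the regularity of $\la$, for $1\le k\le J$ there are compact sets $C_k\subset S_k$ and functions $\chi_k\in C_0^\infty$, with disjoint supports, such that $\mathbf 1_{C_k}\le\chi_k\le1$ and
\[
\la(S_k\setminus C_k)+\la(\operatorname{supp}\chi_k\setminus C_k)\le\frac\ve{JL}.
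\]
Let $\chi_0=1-\sum_{k=1}^J\chi_k$, $M_0=I$ and $c_0=1$. The measures $F_k=\chi_k(G+M_kD_vf)$ then satisfy
\[
\sum_{k=0}^J|c_k|^{-1/2}\|F_k\|\le(\|\la\|+3)\,\ve.
\]
On the other hand, $(c_k\Delta_v+\Y)(\chi_kf)=\dv F_k+g_k$, where
\[
g_k=\dv(fM_k\nabla_v\chi_k)+\chi_kg+f\,\Y\chi_k-\langle\nabla_v\chi_k,G\rangle.
\]
Each $g_k$ is a finite measure, because $D_vf$ is one and $\nabla\chi_k\in C_0^\infty$. Since $\sigma_f\le\sum_k\sigma_{\chi_kf}$, Proposition \ref{P:ledoux} gives
\[
\limsup_{t\to0^+}\frac{\sigma_f(t)}{\sqrt t}\le C(\|\la\|+3)\,\ve.
\]
As $\ve$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{T:lim}}\label{S:lim}

We first express the relaxed functional \eqref{Ps} through the semigroup. The argument rests on Marchaud's classical inversion formula, see \cite[\S6.1]{SKM}. Recall that
\[
(-\sA)^sf=\frac s{\Gamma(1-s)}\int_0^\infty t^{-1-s}(f-P_tf)\,dt.
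\]

\begin{lemma}\label{L:same}
Let $\tr B\ge0$, $0<s<1/2$ and $|E|<\infty$. Then
\begin{equation}\label{same}
\Ps(E)=\frac s{\Gamma(1-s)}\int_0^\infty\frac{\|P_t\In-\In\|_1}{t^{1+s}}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
If the right-hand side is finite, then it equals $\|(-\sA)^s\In\|_1$, and this number is at least $\Ps(E)$, by \cite[Lemmas 3.3, 3.4 and 4.3]{GT}.

For the opposite inequality, let $f\in\mathscr S$ and $h=(-\sA)^sf$. We recall from \cite[Section 1, Lemma 2.11 and Theorem 5.4]{GT} that $h\in L^1\cap L^\infty$, that $|P_rh|\le C_f\min\{1,1/r\}$, and that $f=\Gamma(s)^{-1}\int_0^\infty r^{s-1}P_rh\,dr$. Hence
\[
f-P_tf=\frac1{\Gamma(s)}\int_0^\infty\big[r^{s-1}-\mathbf 1_{\{r>t\}}(r-t)^{s-1}\big]P_rh\,dr,
\]
and the integral converges absolutely, with a bound independent of $t$. Define
\[
A_\ve f=\frac s{\Gamma(1-s)}\int_\ve^\infty t^{-1-s}(f-P_tf)\,dt.
\]
We have $s\int_\ve^rt^{-1-s}(r-t)^{s-1}dt=(r-\ve)^s/(\ve^sr)$ for $r>\ve$. Fubini's theorem thus gives
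\[
A_\ve f=\int_0^\infty k_\ve(r)P_rh\,dr,\qquad k_\ve(r)=\frac{\sin\pi s}\pi\,\frac{r^s-(r-\ve)_+^s}{\ve^s\,r}.
\]
Marchaud's kernel $k_\ve$ is nonnegative and has integral one. Since $P_r$ is a contraction in $L^1$, we find $\|A_\ve f\|_1\le\|(-\sA)^sf\|_1$.

The operator $A_\ve$ is bounded in $L^1$, so \eqref{Ps} yields $\|A_\ve\In\|_1\le\Ps(E)$. For every $t$, the function $\In-P_t\In$ is nonnegative in $E$ and nonpositive outside $E$. Therefore $\|A_\ve\In\|_1$ is the right-hand side of \eqref{same} with the integral restricted to $t>\ve$. We conclude by letting $\ve\to0$.
\end{proof}

Together with \cite[Corollary 3.5 and Lemma 4.5]{GT}, this also shows that the two nonlocal perimeters defined in that paper agree on bounded sets.

\begin{proof}[Proof of Theorem \ref{T:lim}]
Let $\beta_t$ be a standard Brownian motion in $\R^m$. The Gaussian vector $\xi_t=\sqrt2\int_0^te^{rB}d\beta_r$ has covariance $2tK(t)$, and so
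\[
\mathscr H_f(t)=\mathbb E\,\|f(e^{tB}\cdot+\xi_t)-f\|_1.
\]
By the triangle inequality,
\begin{equation}\label{H1}
\big|\mathscr H_f(t)-e^{-t\tr B}\,\mathbb E\,\tau_f(\xi_t)\big|\le\sigma_f(t).
\end{equation}

The function $\tau_f$ is even and subadditive. For $e\in\R^m$ we have $\tau_f(e)\le|e|\,\|D_vf\|$, and a change of variables gives
\begin{equation}\label{conj}
\tau_f(e^{rB}e)\le e^{r\tr B}\big(|e|\,\|D_vf\|+2\sigma_f(r)\big).
\end{equation}
Fix $\Lambda\ge1$, and apply Lemma \ref{L:interp}(a) with $T=\Lambda t\le T_0$. We obtain
\[
\xi_t-\sqrt2\,\beta_t=\sum_{i=0}^{N-1}e^{iTB}\zeta_i,\qquad\zeta_i=\sqrt2\int_0^t\big(\ell_i(r/T)-\delta_{i0}\big)d\beta_r\in\R^m.
\]
The integrands are bounded by $C/\Lambda$, so $\mathbb E|\zeta_i|\le C\sqrt t/\Lambda$. By \eqref{conj},
\begin{equation}\label{H2}
\big|\mathbb E\,\tau_f(\xi_t)-\mathbb E\,\tau_f(\sqrt2\,\beta_t)\big|\le\frac{C\sqrt t}\Lambda\|D_vf\|+C\sum_{i=1}^{N-1}\sigma_f(i\Lambda t).
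\end{equation}

Finally, for $e\in\R^m$ we have $\tau_f(re)/r\to\|\langle e,D_vf\rangle\|$ as $r\to0^+$. Writing $D_vf=\nu|D_vf|$ with $|\nu|=1$, by dominated convergence we find
\begin{equation}\label{H3}
\lim_{t\to0^+}\frac{\mathbb E\,\tau_f(\sqrt2\,\beta_t)}{\sqrt t}=\sqrt2\int\mathbb E|\langle\beta_1,\nu\rangle|\,d|D_vf|=\frac2{\sqrt\pi}\|D_vf\|.
\end{equation}
We divide \eqref{H1} and \eqref{H2} by $\sqrt t$, let $t\to0$ using Theorem \ref{T:drift} and \eqref{H3}, and then let $\Lambda\to\infty$. This proves \eqref{heat}.

Suppose now that $\tr B\ge0$ and $f=\In$. Then $\mathscr H_f(t)=\|P_t\In-\In\|_1\le2|E|$. Hence, for every $\delta>0$, the interval $(\delta,\infty)$ gives a contribution to \eqref{same} which stays bounded as $s\nearrow1/2$. Moreover,
\[
(1/2-s)\int_0^\delta t^{-1/2-s}dt\to1,\qquad\frac s{\Gamma(1-s)}\to\frac1{2\sqrt\pi}.
\]
Thus \eqref{davila} follows from \eqref{heat}.
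\end{proof}

\begin{remark}\label{R:ex}
Let $\sA=\sA_0$ and $n=1$. Let $I_1,I_2,\dots$ be consecutive intervals with $|I_k|=k^{-3/2}$, each followed by a gap of its own length, and let $F=\bigcup_kI_k$.

The set $E=\bigcup_k(-1/k,1/k)\times I_k$ has infinite Euclidean perimeter. By Step II in Section \ref{S:main} it satisfies \eqref{eq} with $g=0$ and $\|G\|=\frac43\sum_kk^{-3}$. Hence $\In\in BV^{\sA}$ and $\mathfrak P(E)<\infty$.

Consider instead $E=(-1,1)\times F$, for which $\|D_v\In\|=2|F|<\infty$. Counting the intervals longer than $|y|$, we find $\|\mathbf 1_F(\cdot+y)-\mathbf 1_F\|_1\ge c|y|^{1/3}$ for $|y|\le1$. A particle with $1/4<|v|<1/2$ moves in time $t$ by an amount comparable to $t$, and keeps $|v|<1$, with probability close to one. Thus $\mathscr H_{\In}(t)\ge ct^{1/3}$ for small $t$, and $\Ps(E)=\infty$ for $s\ge1/3$. An assumption on the drift is therefore necessary in Theorem \ref{T:lim}.
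\end{remark}

\section{The strong endpoint embedding}\label{S:emb}

In this section $\sA$ is homogeneous, so that $B$ is nilpotent. We endow $\R^{N+1}$ with the dilations $(\delta_\la X,\la^2t)$ and the group law
\[
(X,t)\circ(Z,r)=(Z+e^{rB}X,t+r).
\]
Lebesgue measure is bi-invariant, and the vector fields $\p_i$ and $\K=\p_t+\Y$ are left-invariant.

We treat the two cases of Theorem \ref{T:emb} together. In case (ii) we denote by $\mathbb M$ this group. In case (i) we let $\mathbb M=(\RN,+)$, with the dilations $\delta_\la$. In both cases $\mathbb M$ has a left-invariant distance $d$ which is homogeneous of degree one \cite{HS}. Its balls $U(z,r)$ have measure $Cr^{\D}$, and $|w|\le Cd(0,w)$ when $d(0,w)\le1$. We let
\[
q=\frac{\D}{\D-1}\le2,\qquad\mathbf m=(D_vf,G),\qquad\la=|\mathbf m|.
\]

We need three lemmas. The first one provides a representation formula.

\begin{lemma}\label{L:solve}
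Every $h\in C_0^\infty(\R^{N+1})$ with $\int h=0$ can be written as $h=\dv\Psi+\K\phi$, with $\Psi,\phi\in C_0^\infty$.
\end{lemma}

\begin{proof}
Let $\mathscr R$ be the space of all the functions $\dv\Psi+\K\phi$. If $\p_e$ maps $C_0^\infty$ into $\mathscr R$, then so does $\p_{Be}=\p_e\K-\K\p_e$. By \eqref{K}, this property therefore holds for all $e\in\RN$. It also holds for $\p_t$, since $\p_tu=\K u-\operatorname{div}_X(u\,BX)$. Finally, $h$ is the divergence of a $C_0^\infty$ vector field.
\end{proof}

The second lemma expresses a cancellation property of $\mathbf m$.

\begin{lemma}\label{L:cancel}
Let $\Phi:\mathbb M\to\R^{2m}$ vanish outside $U(z,R)$, and suppose that
\[
|\Phi|\le1,\qquad|\Phi(w)-\Phi(w')|\le d(w,w').
\]
In case (i), suppose also that $\Phi(W)=0$ when $|BW|>2$. Then, for every $\zeta\in\mathbb M$,
\[
\Big|\int\langle\Phi,d\mathbf m\rangle\Big|\le C\int_{U(z,R+1)}\min\{1,d(\zeta,w)\}\,d\la(w)+C|g|\big(U(z,R+1)\big).
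\]
\end{lemma}

\begin{proof}
This is clear if $\Phi(\zeta)=0$. Otherwise $\zeta\in U(z,R)$, and in case (i) we have $|B\zeta|\le2$. It then suffices to construct, for each vector $e$ of the standard basis of $\R^{2m}$, a field $\Xi$ supported in $U(\zeta,1)$ such that
\[
|\Xi(w)-e|\le C\min\{1,d(\zeta,w)\},\qquad\Big|\int\langle\Xi,d\mathbf m\rangle\Big|\le C|g|(U(\zeta,1)).
\]
Indeed, we can subtract from $\Phi$ the combination of these fields which equals $\Phi(\zeta)$ at $\zeta$.

In case (i) we read $\K=\Y$. Let $\theta(w)=\theta_0(\zeta^{-1}w)$, with $\theta_0\in C_0^\infty(U(0,1))$. For $i\le m$ let
\[
\phi=\p_i^2\theta,\qquad\psi=\K\p_i\theta-\p_{Be_i}\theta.
\]
Since $[\p_i,\K]=\p_{Be_i}$, we have $\K\phi=\p_i\psi$. Testing the equation for $f$ with $\phi$, we see that $\Xi=(\psi e_i,\nabla_v\phi)$ satisfies
\[
\int\langle\Xi,d\mathbf m\rangle=\int\phi\,dg.
\]
If $\theta_0=v_i^3/6$ near the origin, then $\Xi(\zeta)=(0,e_i)$.

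It remains to obtain the vectors $(e_i,0)$. If $m=1$, then $Be_1\ne0$ because $N\ge2$. We take $\theta_0$ linear in $X$ near the origin, with $\p_{Be_1}\theta_0=-1$, and we find $\Xi(\zeta)=(e_1,0)$. If $m\ge2$, we choose $k\ne i$ and $\theta_0=v_k$ near the origin, and we use instead
\[
\Xi=(\p_k\theta\,e_i-\p_i\theta\,e_k,0).
\]
For this field $\int\langle\Xi,d\mathbf m\rangle=0$ and $\Xi(\zeta)=(e_i,0)$.

All the bounds are uniform in $\zeta$. In case (ii) this follows from left invariance. In case (i) it holds because $BW$ is bounded on $U(\zeta,1)$.
\end{proof}

The third lemma shows that the resulting quantities can be summed over all scales. Given $R>0$, for $j\in\mathbb Z$ we let
\[
c_j(z)=\inf_{\zeta\in\mathbb M}\int_{U(z,2^j(R+1))}\min\{1,2^{-j}d(\zeta,w)\}\,d\la(w).
\]

\begin{lemma}\label{L:sum}
For any finite measure $\la\ge0$ on $\mathbb M$ one has
\[
\Big\|\sum_{j\in\mathbb Z}2^{j(1-\D)}c_j\Big\|_q\le C_R\|\la\|.
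\]
\end{lemma}

\begin{proof}
We may assume $\la\ne0$. Fix $p\in(1,q)$, and allow the constants to depend on $R$ and $p$. We first show that
\begin{equation}\label{lp}
\sum_j2^{-j\D}\int c_j^p\,dz\le C\|\la\|^p.
\end{equation}
Let
\[
\rho_j(z,w)=(1+2^{-j}d(z,w))^{-\D-1},\qquad\mu_j(z)=\int\rho_j(z,w)\,d\la(w).
\]
Then $c_j\le C\mu_j$. Averaging over $\zeta$ with respect to the probability measure $\mu_j(z)^{-1}\rho_j(z,\zeta)\,d\la(\zeta)$, we find
\[
c_j(z)^p\le C\mu_j(z)^{p-2}\iint\rho_j(z,\zeta)\rho_j(z,w)\min\{1,2^{-j}d(\zeta,w)\}\,d\la(w)\,d\la(\zeta).
\]
Denote by $\underline\rho$ and $\overline\rho$ the smaller and the larger of $\rho_j(z,\zeta)$ and $\rho_j(z,w)$. Let $\ell(\zeta,w)$ be the $\la$-measure of the closed ball with centre $\zeta$ and radius $d(\zeta,w)$. This ball lies within distance $3\max\{d(z,\zeta),d(z,w)\}$ of $z$. Therefore
\[
\mu_j(z)\ge C^{-1}\underline\rho\,\ell(\zeta,w).
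\]
We also have $\underline\rho\le C\rho_j(\zeta,w)$ and $\int\overline\rho\,dz\le C2^{j\D}$. Since $1<p<2$, it follows that
\[
2^{-j\D}\int c_j^p\,dz\le C\iint\ell(\zeta,w)^{p-2}\rho_j(\zeta,w)^{p-1}\min\{1,2^{-j}d(\zeta,w)\}\,d\la\,d\la.
\]
The sum over $j$ of the product of the last two factors is bounded by a constant. For fixed $\zeta$ we have $\la(\{w\mid\ell(\zeta,w)\le y\})\le y$ for all $y\ge0$, and so
\[
\int\ell(\zeta,w)^{p-2}d\la(w)\le\int_0^{\|\la\|}y^{p-2}dy=\frac{\|\la\|^{p-1}}{p-1}.
\]
This proves \eqref{lp}.

We conclude by Hedberg's argument \cite{He}. Let $S=\sup_j2^{-j\D/p}c_j$, so that $\|S\|_p\le C\|\la\|$ by \eqref{lp}. Since $\D-1=\D/q$, we have
\[
\sum_j2^{j(1-\D)}c_j\le\sum_j2^{-j\D/q}\min\{2^{j\D/p}S,\|\la\|\}\le CS^{p/q}\|\la\|^{1-p/q}.
\]
The lemma follows by taking the $L^q$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:emb}]
Fix $\eta\in C_0^\infty(\R^{N+1})$ with $\int\eta=1$, and let $\eta_r=r^{-D-2}\eta\circ\delta_{1/r}$. In case (ii) we define
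\[
M_rf(z)=\int f(w)\eta_r(z^{-1}w)\,dw.
\]
In case (i) we apply the same formula to $f$, regarded as a function independent of time. In both cases $M_rf\to f$ in $L^1$ as $r\to0$. Moreover $\|M_rf\|_1\le C\|f\|_1$ and $\|M_rf\|_\infty\le Cr^{-\D}\|f\|_1$, so that
\begin{equation}\label{Mr}
\|M_rf\|_q\le Cr^{-1}\|f\|_1.
\end{equation}
Let $f_j=M_{2^j}f-M_{2^{j+1}}f$. By Lemma \ref{L:solve} we can write $\eta_1-\eta_2=\dv\Psi+\K\phi$. We set $\Phi=(-\Psi,\nabla_v\phi)$.

\smallskip
\noindent\emph{Step I: the unit scale.} We claim that, for some $R$ depending only on $\sA$,
\begin{equation}\label{unit}
|f_0|\le Cc_0+e_0,\qquad\|e_0\|_q\le C\|g\|+C\int\vartheta\,d\la.
\end{equation}
Here $\vartheta=0$ in case (ii), and $\vartheta(W)=|BW|^{-1/(ND)}\mathbf 1_{\{|BW|\ge1\}}$ in case (i).

In case (ii), left invariance and an integration by parts give
\[
f_0(z)=\int\langle\Phi(z^{-1}w),d\mathbf m(w)\rangle-\int\phi(z^{-1}w)\,dg(w).
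\]
The claim follows from Lemma \ref{L:cancel}, since $\||g|(U(\cdot,R+1))\|_q\le C\|g\|$.

In case (i) the same formula holds at $z=X$, with the kernels
\[
\tilde\Phi(X,W)=\int\Phi(W-e^{rB}X,r)\,dr,\qquad\tilde\phi(X,W)=\int\phi(W-e^{rB}X,r)\,dr.
\]
They are bounded, and so are their $L^1$ norms in $X$, uniformly in $W$. The term containing $g$ thus has $L^q$ norm at most $C\|g\|$. Let $\chi$ be a cutoff function equal to $1$ on the Euclidean unit ball and supported in the ball of radius $2$. We split $\tilde\Phi$ by means of $\chi(BW)$.

If $\tilde\Phi(X,W)\ne0$, then $|X-e^{-rB}W|\le C$ for some $|r|\le C$. If in addition $|BW|\le2$, this implies $|X-W|\le C$. Hence Lemma \ref{L:cancel} applies to a fixed multiple of $\chi(BW)\tilde\Phi(X,W)$, and this part is estimated as before.

For the remaining part, note that $r\to e^{-rB}W-X$ is a polynomial of degree less than $N$, whose linear coefficient is $-BW$. If such a polynomial is bounded by $C$ on a subset of $[-C,C]$ of measure $\ve$, then by Remez's inequality its coefficients are bounded by $C\ve^{-N}$. Therefore $|\tilde\Phi(X,W)|\le C|BW|^{-1/N}$. Interpolating with the $L^1$ bound, we find
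\[
\|(1-\chi(BW))\tilde\Phi(\cdot,W)\|_q\le C\vartheta(W).
\]
Minkowski's inequality completes the proof of \eqref{unit}.

\smallskip
\noindent\emph{Step II: summation.} We apply \eqref{unit} to $f\circ\delta_r$ with $r=2^j$. For this function, $\mathbf m$ and $g$ are replaced by their push-forwards under $\delta_{1/r}$, multiplied by $r^{1-\D}$ and $r^{2-\D}$ respectively. We obtain
\[
|f_j|\le C2^{j(1-\D)}c_j+e_j,\qquad\|e_j\|_q\le C2^j\|g\|+C\int\vartheta(\delta_{2^{-j}}w)\,d\la(w).
\]
Since $|B\delta_{1/2}W|\le\frac12|BW|$, we have $\sum_j\vartheta(\delta_{2^{-j}}w)\le C$. For every $J\in\mathbb Z$ we can write $f=\sum_{j<J}f_j+M_{2^J}f$, with convergence in $L^1$. By Lemma \ref{L:sum} and \eqref{Mr},
\[
\|f\|_q\le C\big(\|\la\|+2^J\|g\|+2^{-J}\|f\|_1\big).
\]
The theorem follows by optimising in $J$.
\end{proof}

\begin{remark}
Theorem \ref{T:emb} has a local version for every operator \eqref{A}. By Brunovsk\'y's theorem \cite{Bru}, after a linear change of variables preserving $\R^m$, the matrix $B$ is the sum of the drift matrix of a homogeneous operator and of a matrix $F$ with range in $\R^m$. If $f\in BV^{\sA}$ has compact support, then $\langle FX,D_vf\rangle$ is a finite measure, which can be absorbed in $g$. Hence $f\in L^{D/(D-1)}$, where $D$ is the homogeneous dimension of that operator. The same argument applies in the evolutive case.
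\end{remark}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, \emph{Variational methods for the kinetic Fokker-Planck equation}, Anal. PDE \textbf{17} (2024), 1953--2010.

\bibitem{Am} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{AN} P. Auscher and L. Niebel, \emph{Kinetic Sobolev spaces}, arXiv:2603.17491.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS, Amsterdam, 2001, 439--455.

\bibitem{BVS} P. Bousquet and J. Van Schaftingen, \emph{Hardy-Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445.

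\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{Bru} P. Brunovsk\'y, \emph{A classification of linear controllable systems}, Kybernetika \textbf{6} (1970), 173--188.

\bibitem{BGT} F. Buseghin, N. Garofalo and G. Tralli, \emph{On the limiting behaviour of some nonlocal seminorms: a new phenomenon}, arXiv:2004.01303.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations \textbf{15} (2002), 519--527.

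\bibitem{DG} E. De Giorgi, \emph{Sulla propriet\`a isoperimetrica dell'ipersfera, nella classe degli insiemi aventi frontiera orientata di misura finita}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Nat. Sez. I (8) \textbf{5} (1958), 33--44.

\bibitem{DMNZ} H. Dietert, C. Mouhot, L. Niebel and R. Zacher, \emph{Critical trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem{DNZ} H. Dietert, L. Niebel and R. Zacher, \emph{Nonlinear kinetic diffusion equations with $p$-growth}, arXiv:2605.18521.

\bibitem{GT} N. Garofalo and G. Tralli, \emph{Nonlocal isoperimetric inequalities for Kolmogorov-Fokker-Planck operators}, arXiv:1907.02281 (2019).

\bibitem{GT2} N. Garofalo and G. Tralli, \emph{A universal heat semigroup characterisation of Sobolev and BV spaces in Carnot groups}, arXiv:2205.04574.

\bibitem{HS} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

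\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{LP} E. Lanconelli and S. Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{52} (1994), 29--63.

\bibitem{Led} M. Ledoux, \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space}, Bull. Sci. Math. \textbf{118} (1994), 485--510.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{MPPP} M. Miranda Jr., D. Pallara, F. Paronetto and M. Preunkert, \emph{Short-time heat flow and functions of bounded variation in $\R^N$}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 125--145.

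\bibitem{PP} A. Pascucci and A. Pesce, \emph{Sobolev embeddings for kinetic Fokker-Planck equations}, arXiv:2209.05124.

\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, \emph{Fractional integrals and derivatives}, Gordon and Breach, 1993.

\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1209--1234.

\bibitem{St1} D. Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024).

\bibitem{St2} D. Stolyarov, \emph{Anisotropic Bourgain-Brezis inequalities}, arXiv:2608.21135.

\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013), 877--921.

\bibitem{VSY} J. Van Schaftingen and P.-L. Yung, \emph{Limiting Sobolev and Hardy inequalities on stratified homogeneous groups}, arXiv:2007.14532.

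\end{thebibliography}

\end{document}
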